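\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{lem}{Lemma}[section]
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Two mutations in a population of varying size: the outcome of clonal interference for every arrival time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-type birth and death process with competition by which Billiard and Smadi model clonal interference. For Lebesgue almost every choice of the ecological parameters, and every subexponential arrival time of the second mutant, we determine the asymptotic law of the surviving types. We also find the joint law of the sweep times up to $o(1)$, critical windows included. Rock-Paper-Scissors cycles are followed to their end: they give way to lasting coexistence after a number of turns of order $\log\log K$, where $K$ is the carrying capacity, at a time which we compute up to a tight error. Finally, we show that the signs of the invasion fitnesses do not determine the outcome.
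\end{abstract}

\section*{Introduction}

Beneficial mutations which arise in different lineages of an asexual population compete with each other. This clonal interference was recognised by Muller \cite{Mu} and quantified by Gerrish and Lenski \cite{GL}. It raises two basic questions: which types remain in the end, and when do they take over? If competition depends on the types, the answers cannot be read from a ranking of the mutants.

Billiard and Smadi \cite{BS} addressed these questions for two mutations in the individual based model of \cite{Ch}; see also \cite{BS2}. In a population with carrying capacity $K$, a first mutant appears at time $0$ and a second one at time $\alpha\log K$. They computed invasion probabilities, and invasion times up to a factor close to one, for $\alpha$ outside a finite set of critical values. They also discovered that Rock-Paper-Scissors cycles can emerge, and followed any fixed number of them. This description does not cover the critical arrival times, at which the outcome switches. Nor does it give the fluctuations of the invasion times, or say how the cycles end.

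Later work has treated many types on the logarithmic scale, with recurrent mutations \cite{CMT,CKS} or with transitive fitnesses \cite{HG}. The construction of \cite{CKS} stops when two invasions coincide, when an invasion coincides with an extinction, or when the invaded system has no unique stable equilibrium. All three situations occur below. Costa, Czuppon and Forien \cite{CCF} recently went past an accumulation of invasions in a predator--prey model. For a single invader, the random time shift of the sweep is known \cite{BHKK,BEM}.

In this paper we give the exact asymptotic answer for two mutations. Theorem \ref{main} approximates the process by an explicit random chain of at most five sweeps, whatever the arrival time. Its only hypothesis on the parameters, apart from the advantage of the first mutant, excludes a null set (Proposition \ref{generic}). Theorem \ref{rps} gives the number of Rock-Paper-Scissors cycles and the time at which they end. Proposition \ref{signs} exhibits a three-type coexistence under sign conditions for which \cite{BS} lists fixation. We do not treat the excluded null set, and in the cyclic case we bound the last error term without finding its law.

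Several ingredients are borrowed. The alternation of stochastic and deterministic phases, and the leading order recursion for the cycles, are those of \cite{BS}. The random time shift is that of \cite{BHKK}. We use Kendall's formula \cite{Ke} for a rare type in a changing environment, as was done for a new mutant in \cite{UH,BMST} and for an epidemic trough in \cite{PBDE}. The study of the three-dimensional flow rests on the carrying simplex of Hirsch and Zeeman \cite{Hi,Ze}.

Sections \ref{model} and \ref{results} contain the model and the results. Sections \ref{det} to \ref{last} analyse the phases of the dynamics, and Section \ref{proofs} proves the results. Standard estimates are gathered in Appendix \ref{tech}.

\section{Model}\label{model}

The set of types is $\cE=\{0,1,2\}$, and $N_i(t)$ is the number of individuals of type $i$ at time $t$. Each of them gives birth at rate $\beta_i$ and dies at rate $\delta_i+\sum_jC_{i,j}N_j/K$, where $\delta_i\ge0$, $C_{i,j}>0$ and $r_i:=\beta_i-\delta_i>0$. We write $X=N/K$ and $L=\log K$. On bounded time intervals, $X$ is close to a solution of
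\begin{equation}\label{LV}
\dot n_i=n_if_i(n),\qquad f_i(n):=r_i-\sum_jC_{i,j}n_j .
\end{equation}
Let $\bar n_i=r_i/C_{i,i}$, let $(e_i)$ be the canonical basis, and let $S_{ij}=f_i(\bar n_je_j)$ be the invasion fitness of $i$ in $j$.

A \emph{resident set} is a singleton, or a pair $\{i,j\}$ with $S_{ij},S_{ji}>0$. A resident set $A$ is the support of a unique equilibrium $n^A$, which is linearly stable for the system restricted to $A$. We put $S_{kA}=f_k(n^A)$. If $S_{ji}>0$, we write $i*j=\{j\}$ when $S_{ij}<0$, and $i*j=\{i,j\}$ when $S_{ij}>0$.

\begin{ass}\label{A1}
We have $N(0)=\lfloor\bar n_0K\rfloor e_0+e_1$ and $S_{10}>0$. One individual of type $2$ is added at a deterministic time $t_K\ge0$, with $\log(1+t_K)=o(K)$.
\end{ass}

Sweeps follow the unstable manifolds of the equilibria $n^A$. If $S_{jA}>0$, let $\gamma^{A,j}$ be the solution of \eqref{LV} with support $A\cup\{j\}$ such that, as $s\to-\infty$,
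$$\gamma^{A,j}(s)\to n^A,\qquad \gamma_j^{A,j}(s)\sim e^{S_{jA}s}.$$
We write $\gamma^{ij}$ for $\gamma^{\{i\},j}$. This orbit converges to $n^{i*j}$ exponentially fast as $s\to+\infty$. If $S_{20}>0$ and $z>0$, let $\gamma^z$ be the solution which tends to $n^{\{0\}}$ as $s\to-\infty$, with $\gamma^z_1(s)\sim e^{S_{10}s}$ and $\gamma^z_2(s)\sim ze^{S_{20}s}$. Existence and uniqueness of these orbits follow from the usual contraction argument on a half-line.

The parameters are called \emph{cyclic} if $S_{01},S_{12},S_{20}<0<S_{10},S_{21},S_{02}$. In that case we set
$$\rho=\frac{|S_{01}S_{12}S_{20}|}{S_{10}S_{21}S_{02}}.$$

\begin{ass}\label{A2}
(i) $\det C\neq0$, and $f_k(q)\neq0$ for every equilibrium $q$ with $q_k=0$. (ii) In the cyclic case, $\rho\neq1$. (iii) If $A$ is a resident pair and $S_{kA}>0$, then $\gamma^{A,k}$ does not converge to an unstable equilibrium.
\end{ass}

We say that an orbit has \emph{fate} $A$ if it converges to $n^A$ and $S_{kA}<0$ for all $k\notin A$. It has fate $\cE$ if it lies in the basin of an attractor contained in $(0,\infty)^3$. Lemma \ref{fate} will show that, under Assumption \ref{A2}, the orbits in (iii) have a fate, and so do the orbits $\gamma^z$ for all but finitely many $z$.

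For the stochastic process, the event that the final state is $A\subset\cE$ is
$$F_K(A,\eps)=\big\{\forall t\in[t_K+L/\eps,\ t_K+e^{\eps K}]:\ N_i(t)=0\text{ for }i\notin A,\ X_i(t)\ge\eps\text{ for }i\in A\big\}.$$
Throughout, $\|\cdot\|$ is the $\ell^1$ norm, and $c$ is a positive constant which does not depend on $K$ and may change from line to line. We write ``whp'' for ``with probability tending to one'', and $O_\P(1)$ for a tight sequence.

\section{Results}\label{results}

\subsection{The chain of sweeps}

We call $(i,j)$ the sweep along $\gamma^{ij}$, and denote the third type by $k$. Let $R_{ij}$ be the primitive of $f_k(\gamma^{ij})$ such that $R_{ij}(s)-S_{ki}s\to0$ as $s\to-\infty$. Define
\begin{equation}\label{Jpi}
J_{ij}(s)=\beta_k\int_s^\infty e^{-R_{ij}(t)}dt\in(0,\infty],\qquad \pi_{ij}(s)=\frac{e^{-R_{ij}(s)}}{J_{ij}(s)}\in[0,1],
\end{equation}
$$b_{ij}=\lim_{s\to+\infty}e^{R_{ij}(s)-S_{k,i*j}s},\qquad a_{ij}=\lim_{s\to+\infty}\gamma_i^{ij}(s)e^{-S_{ij}s}\quad(\text{if }S_{ij}<0).$$
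In the chain, a sweep $(i,j)$ has a time $\tau$ and a number $Y\ge0$. The meaning of $Y$ is that, after the sweep, type $k$ has about $Ye^{R_{ij}(t-\tau)}$ individuals at time $t$.

Let $W_1,W_2$ be independent. The variable $W_j$ is exponential with mean $\beta_j/S_{j0}$ with probability $\max(S_{j0},0)/\beta_j$, and is zero otherwise. When they are defined, put
$$T_1=\frac{L-\log W_1}{S_{10}},\qquad T_2=t_K+\frac{L-\log W_2}{S_{20}}.$$
Set $h=+\infty$ if $S_{20}<0$. If $S_{20}>0$, suppose that
\begin{equation}\label{defh}
t_K-\Big(\frac1{S_{10}}-\frac1{S_{20}}\Big)L\longrightarrow h\in[-\infty,+\infty].
\end{equation}
Every sequence $(t_K)$ has a subsequence with this property, so no arrival time is left out.

\medskip\noindent\textbf{First sweep.}
\begin{enumerate}
\item[(S1)] If $W_1=W_2=0$ there is no sweep, and the final state is $\{0\}$. If $W_1=0<W_2$, the first sweep is $(0,2)$ at time $T_2$, with $Y=0$.
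\item[(S2)] If $W_1>0$ and $h=+\infty$, it is $(0,1)$ at time $T_1$. With $s=t_K-T_1$, the number $Y$ is exponential with mean $J_{01}(s)$ with probability $\pi_{01}(s)$, and is zero otherwise.
\item[(S3)] If $W_1>0=W_2$ and $h<+\infty$, it is $(0,1)$ at time $T_1$, with $Y=0$.
\item[(S4)] If $W_1,W_2>0$ and $h=-\infty$, it is $(0,2)$ at time $T_2$, with $Y=W_1e^{S_{10}T_2}$.
\item[(S5)] If $W_1,W_2>0$ and $h\in\R$, the only sweep is along $\gamma^z$ at time $T_1$, where $z=e^{-S_{20}h}W_2W_1^{-S_{20}/S_{10}}$. The final state is the fate of $\gamma^z$.
\end{enumerate}

\noindent\textbf{Next sweep.} Consider a sweep $(i,j)$ with data $(\tau,Y)$, and let $A=i*j$. If $Y=0$ or $S_{kA}<0$, the chain stops and its final state is $A$. Otherwise there is a sweep along $\gamma^{A,k}$ at time
\begin{equation}\label{next}
\tau'=\tau+\frac{L-\log(b_{ij}Y)}{S_{kA}}.
\end{equation}
If $A$ is a pair, this sweep is the last one and the final state is the fate of $\gamma^{A,k}$. If $A=\{j\}$, it is the sweep $(j,k)$. Its number $Y'$ is then a sum of $\mathrm{Poisson}(y/J)$ independent exponential variables of mean $J$, where
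\begin{equation}\label{bottle}
y=Ka_{ij}e^{S_{ij}(\tau'-\tau)},\qquad J=J_{jk}(-\infty),
\end{equation}
and $Y'=0$ if $J=\infty$. The Poisson variable counts the families of the former resident which survive its decline.

If a fifth sweep occurs, we stop there and declare the final state to be $\cE$. This requires the successive residents to be $0,1,2,0,1$, so it happens only for cyclic parameters.

\subsection{Which types remain, and when do they invade?}

Let $A_K$ be the final state of the chain, $\tau_m$ its sweep times, $\tau_{\rm last}$ the last of them, and $\gamma_{(m)}$ the corresponding orbits. Put $\Gamma_K(t)=\gamma_{(m)}(t-\tau_m)$, where $\tau_m$ is the sweep time closest to $t$.

\begin{theo}\label{main}
Under Assumptions \ref{A1} and \ref{A2} and with the convention \eqref{defh}, the process and the chain can be coupled so that
$$\lim_{\eps\to0}\ \liminf_{K\to\infty}\ \P\big(F_K(A_K,\eps)\big)=1,$$
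and, for every $T>0$, on the event that the chain has at least one sweep,
$$\sup_{0\le t\le\tau_{\rm last}+T}\|X(t)-\Gamma_K(t)\|\longrightarrow0\quad\text{in probability}.$$
\end{theo}

\begin{pro}\label{generic}
Assumption \ref{A2} holds for Lebesgue almost every $(r,C)\in(0,\infty)^{12}$.
\end{pro}

Here are three explicit consequences. The first one refines Propositions 1 and 2 of \cite{BS}. The other two concern critical values of $\alpha$ which are excluded there.

\begin{cor}\label{cor}
Suppose that $S:=S_{2,0*1}>0$, and let $G_K$ be the event that the first sweep is $(0,1)$ and that a second one follows. Let $V_1$, $V_2$, $V$ be independent exponential variables with means $\beta_1/S_{10}$, $\beta_2/S_{20}$ (if $S_{20}>0$) and $\beta_2/S$. Let $w\in\R$.
\begin{enumerate}
\item[(a)] If $S_{20}>0$, $h=+\infty$ and $t_K-L/S_{10}\to-\infty$, then $\P(G_K)\to S_{10}S_{20}/(\beta_1\beta_2)$. Given $G_K$,
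$$\tau_2-t_K-\frac LS-\Big(1-\frac{S_{20}}S\Big)\Big(\frac L{S_{10}}-t_K\Big)\ \Longrightarrow\ -\Big(1-\frac{S_{20}}S\Big)\frac{\log V_1}{S_{10}}-\frac{\log(b_{01}V_2)}S .$$
\item[(b)] If $t_K=L/S_{10}+w$, then $\P(G_K)\to(S_{10}/\beta_1)\,\E\big[\pi_{01}(w+S_{10}^{-1}\log V_1)\big]$.
\item[(c)] Suppose that $-S<S_{01}<0$, $S_{0,1*2}>0$ and $t_K=(1/S_{10}+1/|S_{01}|-1/S)L+w$. Given $G_K$, the probability that the wild type invades again tends to
$$1-\E\exp\Big(-\frac{a_{01}\,e^{-|S_{01}|w}}{J_{12}(-\infty)}\,V^{|S_{01}|/S}\,V_1^{-|S_{01}|/S_{10}}\Big).$$
\end{enumerate}
\end{cor}

\subsection{How do the Rock-Paper-Scissors cycles end?}

Take cyclic parameters with $\rho<1$. The equations $\sum_ip_iS_{ij}=1$, $j\in\cE$, where $S_{jj}=0$, have a unique solution $p$. It is positive, and
$$p_2S_{21}=\frac1{1-\rho}\Big(1+\frac{|S_{01}|}{S_{02}}+\frac{|S_{01}S_{12}|}{S_{02}S_{10}}\Big).$$
Set
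$$d_K=t_K-\frac L{S_{10}}+\frac L{S_{21}},\qquad \mu=\max\Big(|S_{01}|,\ \frac{|S_{01}S_{12}|}{S_{02}},\ \rho S_{21}\Big),$$
$$\Pi=\Big(\sum_lp_lr_l-1\Big)\sum_{(i,j)}\int_\R\Big(\frac{\gamma_i^{ij}(s)}{\bar n_i}+\frac{\gamma_j^{ij}(s)}{\bar n_j}-1\Big)ds,$$
where $(i,j)$ runs over $(0,1),(1,2),(2,0)$. Fix a small enough $\eps>0$, and let $\sigma$ be the first time at which all three densities exceed $\eps$. Let $\mathcal N$, the number of cycles, be the number of upcrossings of $[\bar n_1/3,2\bar n_1/3]$ by $X_1$ before $\sigma$.

\begin{theo}\label{rps}
Let the parameters be cyclic and let Assumptions \ref{A1} and \ref{A2} hold. If $\rho>1$, then $\P(A_K=\cE)\to0$. Suppose now that $\rho<1$.
\begin{enumerate}
\item[(a)] $\P(A_K=\cE)$ tends to $S_{10}S_{21}/(\beta_1\beta_2)$ if $t_K-L/S_{10}\to+\infty$ and $L-\mu d_K\to+\infty$. It tends to $0$ if one of these two sequences tends to $-\infty$.
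\item[(b)] On the event $\{A_K=\cE\}$,
$$\mathcal N=\frac{\log\log K}{\log(1/\rho)}+O_\P(1),\qquad \sigma=\frac L{S_{10}}+p_2S_{21}d_K+\Pi\,\frac{\log\log K}{\log(1/\rho)}+O_\P(1).$$
\item[(c)] $\Pi>0$ if $S_{ij}+S_{ji}>0$ for all $i\neq j$.
\end{enumerate}
\end{theo}

The interior of the window in (a) is the range of \cite[Proposition 6]{BS}, where it is shown that $\mathcal N\to\infty$. By Theorem \ref{main}, the three types then coexist for a time exponential in $K$.

\subsection{Do the signs of the invasion fitnesses decide the outcome?}

Multiplying $r_l$ and the $l$th row of $C$ by some $\lambda>0$ changes neither the equilibria nor the sign of any invasion fitness. We call this operation \emph{scaling type $l$ by $\lambda$}.

\begin{pro}\label{signs}
Let
$$r=(1,1,1),\qquad C=\begin{pmatrix}1&0.1&2\\0.9&1&1.2\\0.5&2&1\end{pmatrix},$$
and let $\lambda>0$ be small enough. The fate of $\gamma^{\{0,1\},2}$ is $\cE$ if type $2$ is scaled by $\lambda$, and it is $\{2\}$ if type $1$ is scaled by $\lambda$. Both conclusions persist under small changes of the parameters.
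\end{pro}

In this example $S_{01},S_{10},S_{20},S_{2,\{0,1\}}$ are positive and $S_{21},S_{12},S_{02}$ are negative. For these signs, case B of Table 1 in the arXiv text of \cite{BS} gives fixation of type $2$. That line has to be amended: in the setting of Corollary \ref{cor}(a), the three types may instead coexist whenever both mutants become established. This is why the chain is stated in terms of fates.

\section{Deterministic phases}\label{det}

In Sections \ref{det} and \ref{stoch} we condition on the state at a time $u$ and follow the process on $[u,v]$, after a shift of the origin of time. We compare it with an orbit $\gamma$ of one of the following kinds:
\begin{itemize}
\item the constant orbit $n^A$;
\item $\gamma^{ij}$, with $A=\{i\}$;
\item $\gamma^{A,k}$ with $A$ a pair, or $\gamma^z$ with $A=\{0\}$, restricted to a fixed half-line $(-\infty,T]$.
\end{itemize}
Let $B\supset A$ be the support of $\gamma$. No individual of a type in $B$ is added during $(u,v]$. For $k\notin B$ put $s_k=u$, unless $k=2$ and the second mutant arrives during $(u,v]$, in which case $s_k$ is its arrival time. Define
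$$x_k(t)=X_k(s_k)\exp\int_{s_k}^tf_k(\gamma(s))\,ds,\qquad t\ge s_k .$$
The next lemma controls the time integral of $\|X-\gamma\|$, which is what the growth of a rare type depends on.

\begin{lem}\label{tube}
There is a constant $c$ such that the following holds for large $K$. Let $v-u\le L^2$ and $K^{-1/6}\le\eta\le1/c$, and assume that
\begin{equation}\label{hyp}
\begin{gathered}
\|X_A(u)-\gamma_A(u)\|\le\eta,\qquad \sup_{[s_k,v]}x_k\le\eta^2\quad(k\notin B),\\
\big|\log\big(X_l(u)/\gamma_l(u)\big)\big|\le\eta\quad\text{and}\quad N_l(u)\ge\eta^{-3}\quad(l\in B\setminus A).
\end{gathered}
\end{equation}
Then, with probability at least $1-c\eta$,
\begin{equation}\label{close}
\sup_{[u,v]}\|X-\gamma\|+\int_u^v\|X-\gamma\|\,dt\le c\eta .
\end{equation}
If $\gamma=\gamma^{ij}$, $u\le0$ and $v\ge c$, then on the same event
\begin{equation}\label{relax}
\|X(v)-n^{i*j}\|\le c\Big(e^{-v/c}+\eta^{-1}\sup_{[v/2,v]}x_k+K^{-2/5}\Big).
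\end{equation}
\end{lem}

\begin{proof}
Fix a small $\eta_0$. Let $I(t)=\int_u^t\|X-\gamma\|$, and let $\theta$ be the minimum of $v$ and of the first time at which $\|X-\gamma\|+I\ge\eta_0$. Choose $s_0$ such that $\gamma$ is within $\eta_0$ of $n^A$ on $(-\infty,-s_0]$ and, in the case of $\gamma^{ij}$, within $\eta_0$ of $n^{i*j}$ on $[s_0,\infty)$.

We use the martingales $\xi_l$ and $M_l$ of Lemma \ref{mart}. For $l\in B\setminus A$ we have $f_l(X)\ge S_{lA}/2$ before $\theta\wedge(-s_0)$, so that lemma applies with $\ell=c/N_l(u)\le c\eta^3$. Hence, with probability at least $1-c\eta$, we have up to time $\theta$
$$|\xi_l|\le K^{-2/5}\ \ (l\in B),\qquad M_k\le1/\eta\ \ (k\notin B),\qquad |M_l-1|\le\eta\ \text{ until }-s_0\ \ (l\in B\setminus A).$$
We work on this event and up to time $\theta$.

The integrals of $f_l(X)$ and $f_l(\gamma)$ differ by at most $cI$. For $k\notin B$ this gives $X_k\le cx_k/\eta$. Outside a bounded interval, $f_k(\gamma)$ is bounded away from zero, so $\int x_k\le c\sup x_k$. Therefore
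\begin{equation}\label{small}
\sup X_k+\int X_k\le c\eta\qquad(k\notin B).
\end{equation}

\emph{Before $-s_0$.} For $l\in B\setminus A$, the definition of $M_l$ gives $|X_l-\gamma_l|\le c\gamma_l(\eta+I)$. The vector $w=X_A-\gamma_A$ satisfies the equation of Lemma \ref{damp}, where $H_0$ is the Jacobian at $n^A$ of the system restricted to $A$, and $\|\phi\|\le c\sum_{l\notin A}|X_l-\gamma_l|$. Integrate the bound of that lemma, and use \eqref{small} and $K^{-2/5}L^2\le\eta$. We obtain
$$I(t)\le c\eta+c\int_u^t\sum_{l\in B\setminus A}\gamma_l(s)\,I(s)\,ds .$$
These $\gamma_l$ are integrable near $-\infty$, so Gronwall's lemma yields $I\le c\eta$. The bound of Lemma \ref{damp} then gives $\|X-\gamma\|\le c\eta$. For a constant orbit, this argument covers the whole of $[u,\theta]$.

\emph{After $-s_0$.} On $[-s_0,s_0]$, or on $[-s_0,T]$, Gronwall's lemma and \eqref{small} propagate these bounds. In the case of $\gamma^{ij}$, the point $n^{i*j}$ is linearly stable for the system restricted to $B$. On $[s_0,\theta]$ we may thus apply Lemma \ref{damp} to $X_B-\gamma_B$, with $\|\phi\|\le cX_k$.

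Altogether $\|X-\gamma\|+I\le c\eta<\eta_0$ on $[u,\theta]$. Hence $\theta=v$, which proves \eqref{close}. For \eqref{relax}, apply Lemma \ref{damp} to $X_B-n_B^{i*j}$ on $[v/2,v]$.
\end{proof}

\section{Stochastic phases}\label{stoch}

\subsection{Rare types}

Two sequences of nonnegative random vectors are called \emph{equivalent} if they can be coupled so that, whp, corresponding coordinates either both vanish or have ratio $1+o(1)$.

\begin{lem}\label{rare}
Let $\gamma$ be constant or equal to $\gamma^{ij}$, and assume the hypotheses of Lemma \ref{tube} with $\eta\to0$. Let $k\notin B$, $s=s_k$ and $n=N_k(s)$. Suppose that $v\to\infty$, $v-s\to\infty$ and $f_k(\gamma(+\infty))>0$. Let $R$ be a primitive of $f_k(\gamma)$, and define $J$ and $\pi$ from $R$ as in \eqref{Jpi}. Then $N_k(v)e^{-R(v)}$ is equivalent to a sum of $\mathrm{Binomial}(n,\pi(s))$ independent exponential variables of mean $J(s)$.

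If $\gamma=n^A$, this holds jointly for the types outside $A$, with independent sums. In that case, if $S_{kA}<0$ and $n=1$, then $N_k(v)=0$ whp.
\end{lem}

\begin{proof}
For $k\notin B$ and $\zeta_k\in[0,1)$, let $Q_k$ solve $Q_k'=-f_k(\gamma)Q_k+\beta_kQ_k^2$ with $Q_k(v)=1-\zeta_k$. The solution is Kendall's formula
\begin{equation}\label{kendall}
\frac1{Q_k(t)}=e^{R(t)}\Big(\frac{e^{-R(v)}}{1-\zeta_k}+\beta_k\int_t^ve^{-R}\Big),
\end{equation}
and $Q_k\in(0,1]$ because $R'\le\beta_k$. On $[s_k,v]$, the process $(1-Q_k)^{N_k}$ has drift
$$N_kQ_k(1-Q_k)^{N_k-1}\big(f_k(\gamma)-f_k(X)\big).$$
Since $NQ(1-Q)^{N-1}\le1$, this is at most $c\|X-\gamma\|$ in absolute value. Different types never jump together, so the product over $k$ obeys the same bound; the $k$th factor is kept constant before $s_k$. Stop this product when $\int\|X-\gamma\|$ exceeds the bound in \eqref{close}. This gives, uniformly in $\zeta$,
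$$\Big|\E\prod_k\zeta_k^{N_k(v)}-\prod_k(1-Q_k(s_k))^{N_k(s_k)}\Big|\le c\eta .$$
The last assertion follows by taking $\zeta_k=0$.

Now take $\zeta_k=\exp(-\vartheta e^{-R(v)})$ with $\vartheta\in(0,\infty]$. Then $e^{-R(v)}/(1-\zeta_k)=1/\vartheta+O(e^{-R(v)})$, and our hypotheses give $e^{-R(v)}+J(v)=o(J(s))$. So $1/Q_k(s)\sim e^{R(s)}(1/\vartheta+J(s))$, uniformly in $\vartheta$. The derivative of $(1-Q)^n$ with respect to $\log Q$ is bounded by one. Hence, uniformly in $\vartheta\in(0,\infty]$,
$$\E\exp\big(-\vartheta N_k(v)e^{-R(v)}\big)=\Big(1-\pi(s)\frac{\vartheta J(s)}{1+\vartheta J(s)}\Big)^n+o(1).$$
The main term is the Laplace transform of the announced sum.

Divide both variables by $J(s)\max(1,n\pi(s))$. Along subsequences the sum converges in law, and its probability of vanishing converges to that of its limit. The same then holds for the other variable, with the same limit, thanks to the value $\vartheta=\infty$. This proves the equivalence. The joint statement follows from the product formula.
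\end{proof}

\subsection{From one sweep to the next}

Let $S_{jA}>0$. We call $u$ a \emph{checkpoint} for $(A,j)$ if $X(u)\to n^A$ and $N_j(u)\to\infty$. Its \emph{predicted time} is
$$\hat\tau=u-\frac{\log X_j(u)}{S_{jA}}.$$
If time is shifted so that $\hat\tau=0$, then $u\to-\infty$ and $|u|\le cL$. The conditions in \eqref{hyp} on the types of $B$ then hold for $\gamma^{A,j}$, provided that $\eta\to0$ slowly enough.

\begin{lem}\label{step}
Let $u$ be a checkpoint for $(\{i\},j)$ with $\hat\tau=0$. Put $A=i*j$, and drop the indices $ij$ from $R,J,\pi,a,b$. Assume one of the following:
\begin{itemize}
\item type $k$ has $n\ge0$ individuals at time $s=u$, with $ne^{-R(u)}=o(K)$, and none is added later;
\item a single individual of type $k$, so $n=1$, arrives at a time $s>u$ with $-2\sqrt L\le s\le L^{3/2}$.
\end{itemize}
Then there is $v\to\infty$, with $s\le v\le\max(s,0)+cL$, such that $\sup_{[u,v]}\|X-\gamma^{ij}\|\to0$ in probability and the following hold.
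\begin{enumerate}
\item[(a)] If $n=0$ or $S_{kA}<0$, the final state is $A$.
\item[(b)] Otherwise $\hat Y:=N_k(v)e^{-R(v)}$ is equivalent to a sum of $\mathrm{Binomial}(n,\pi(s))$ exponential variables of mean $J(s)$. On $\{\hat Y=0\}$ the final state is $A$. On $\{\hat Y>0\}$, $v$ is a checkpoint for $(A,k)$, with predicted time $\hat\tau'=(L-\log(b\hat Y))/S_{kA}+o_\P(1)$.
\item[(c)] Suppose moreover that $\hat Y>0$ and $A=\{j\}$. Let $\hat y=N_i(v)e^{-R_{jk}(v-\hat\tau')}$ and $y=Kae^{S_{ij}\hat\tau'}$. Along subsequences, either $\hat y/y\to1$ or both tend to $0$, in probability. In particular $\hat y=o_\P(K)$.
\end{enumerate}
Here ``the final state is $A$'' means that whp $F_K(A,\eps)$ holds for small $\eps$.
\end{lem}

\begin{proof}
Put $y_0=ne^{-R(s)}$, so that $x_k=y_0e^R/K$. In case (a), take $v=\max(s,0)+\sqrt L$. Otherwise $y_0=o(K)$, and we define $v$ by
\begin{equation}\label{defv}
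b\,y_0\,e^{S_{kA}v}=\big(K\max(y_0,1)\big)^{1/2}.
\end{equation}
Then $v\to\infty$, $v-s\to\infty$ and $v\le\max(s,0)+cL$.

Up to a bounded error, $R$ is linear on each half-line. So $\sup_{[s,v]}x_k$ is at most a constant times the largest of the values of $x_k$ at $s$, at $\max(s,0)$ and at $v$. All three tend to zero. Lemma \ref{tube} therefore applies with some $\eta\to0$, which we take larger than $1/L$. In particular $X(v)\to n^A$. Lemma \ref{pers} gives (a), and the final state on $\{\hat Y=0\}$.

The law of $\hat Y$ is given by Lemma \ref{rare}. It shows that $\hat Y/y_0$ is bounded below in probability on $\{\hat Y>0\}$. By \eqref{defv}, $N_k(v)\to\infty$ on this event. The formula for $\hat\tau'$ follows from $e^{R(v)}\sim be^{S_{kA}v}$.

For (c), \eqref{close} gives $X_i(v)=\gamma_i(v)M_i(v)(1+o_\P(1))$. Also $\hat\tau'-v\to\infty$, and $R_{jk}(t)=S_{ij}t+o(1)$ as $t\to-\infty$. Hence $\hat y=yM_i(v)(1+o_\P(1))$. Apply Lemma \ref{mart} up to the time at which $\int\|X-\gamma\|$ reaches one, with
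\begin{equation}\label{elli}
\ell=c\int_u^v\frac{dt}{K\gamma_i(t)}\le c\Big(\frac{L^2}K+\frac1{K\gamma_i(v)}\Big).
\end{equation}
If $K\gamma_i(v)\to\infty$, we get $M_i(v)\to1$. If $K\gamma_i(v)$ is bounded, then $y\to0$ and $M_i(v)$ is tight, so $\hat y\to0$.
\end{proof}

\section{Last phase}\label{last}

In this section we only use Assumption \ref{A2}(i). We rely on Hirsch's theorem \cite{Hi}, applied to \eqref{LV} as in \cite{Ze}. The flow on $\R_+^3\setminus\{0\}$ has a global attractor $\Sigma$, the carrying simplex. It is a Lipschitz surface which the radial projection maps homeomorphically onto the unit simplex. It is unordered: no two distinct points of $\Sigma^\circ:=\Sigma\cap(0,\infty)^3$ satisfy $x\le y$.

The flow on $\Sigma^\circ$ is thus the flow of a locally Lipschitz planar vector field. In this section $\gamma$ denotes $\gamma^z$, or $\gamma^{A,k}$ with $A$ a pair. These orbits are bounded and bounded away from the origin, so they lie in $\Sigma^\circ$.

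\begin{lem}\label{trap}
If $\gamma$ crosses a transversal segment of $\Sigma^\circ$ twice, its fate is $\cE$.
\end{lem}

\begin{proof}
As in the Poincar\'e--Bendixson theorem, the arc of $\gamma$ between two consecutive crossings and a piece of the transversal form a Jordan curve. This curve separates the past of $\gamma$ from its future. The past tends to $\partial\Sigma$, so the future lies inside, and the closed disc bounded by the curve is positively invariant. The backward orbit of every point of the curve leaves the disc. The largest invariant subset of the disc is therefore an attractor of the flow on $\Sigma$. Since $\Sigma$ is itself an attractor, this set is an attractor in $\R_+^3$ \cite[Chapter II.5]{Co}.
\end{proof}

By a \emph{saddle} we mean either the interior equilibrium when $\det C<0$, or an equilibrium $q$ with support $\{j,k\}$ such that $S_{jk},S_{kj}<0$ and $f_i(q)<0$. We call the latter an \emph{edge saddle}.

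\begin{lem}\label{fate}
Either $\gamma$ has a fate, or it converges to a saddle. At most two orbits of $\Sigma^\circ$ converge to a given saddle.
\end{lem}

\begin{proof}
If the limit set $\omega(\gamma)$ contains a non-equilibrium point of $\Sigma^\circ$, Lemma \ref{trap} applies. Otherwise, being connected, it is the interior equilibrium $n^*$ or a subset of the circle $\partial\Sigma$.

Suppose that $\omega(\gamma)\subset\partial\Sigma$. The flow on this circle has finitely many equilibria. It has no cycle, because $\gamma(-\infty)$ attracts from both sides (for $\gamma^{A,k}$) or repels on both sides (for $\gamma^z$). A limit set is internally chain transitive, so $\omega(\gamma)$ is a single equilibrium $q$. Since $\gamma$ has positive coordinates, $f_l(q)\le0$ for all $l$. Thus either $\gamma$ has a fate or $q$ is an edge saddle.

Suppose that $\gamma\to n^*$ and $\det C>0$. By the Perron--Frobenius theorem, the Jacobian $-\mathrm{diag}(n^*)C$ has a simple negative eigenvalue of largest modulus, with a positive eigenvector. The strong stable curve is tangent to this vector and is therefore locally ordered, so it does not contain $\gamma$. The other two eigenvalues have a positive product, and so they cannot have positive real parts. If they are purely imaginary, $\gamma$ is asymptotic to a nonconstant orbit of the centre manifold which spirals into $n^*$. Then $n^*$ is asymptotically stable on that manifold, and hence in $\R^3$. In all cases the fate is $\cE$.

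Finally, a saddle $q$ has a two-dimensional stable manifold. Its tangent plane contains the Perron eigenvector of the system restricted to the support of $q$. Take an affine function $\psi$ which vanishes at $q$, is constant along this vector, and is not constant on the plane; for an edge saddle take $\psi=n_i$. The level curves of $\psi$ in the local stable manifold are ordered, so each of them contains at most one point of $\Sigma^\circ$. A nonconstant orbit of $\Sigma^\circ$ which converges to $q$ avoids the level $0$, and hence meets all small levels of one sign. There are thus at most two such orbits.
\end{proof}

Distinct values of $z$ give distinct orbits, so only finitely many of the $\gamma^z$ have no fate.

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We construct successive checkpoints, and show that their predicted times follow the rules of the chain up to $o_\P(1)$. The lemmas of Section \ref{stoch} hold for arbitrary deterministic sequences of initial states. By the Markov property, they apply to random states which satisfy their hypotheses in probability.

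The rules of the chain are stable under the errors we make. Indeed, we obtain equivalent variables if we change $s$ by $o(1)$ in (S2). The same is true in \eqref{bottle} if we multiply $y$ by $1+o(1)$, or replace a sequence $y\to0$ by another one. To check the latter, distinguish along subsequences whether $y$ tends to $0$, to a positive number, or to infinity, in which case $Y'/y\to1$.

\smallskip\noindent\emph{First phase.} Call the arrival \emph{early} if $t_K\le L/S_{10}-\sqrt L$, \emph{very late} if $t_K>L^{3/2}$, and \emph{intermediate} otherwise. We may treat the three cases separately. In the last two, $h=+\infty$. Let $u=t_K+L^{1/3}$ in the early case and $u=L^{1/3}$ otherwise.

Lemmas \ref{tube} and \ref{rare} apply on $[0,u]$ to the constant orbit $n^{\{0\}}$. So $N_1(u)e^{-S_{10}u}$ is equivalent to $W_1$. In the early case, jointly with this, $N_2(u)e^{-S_{20}(u-t_K)}$ is equivalent to $W_2$. Thus $u$ is a checkpoint for each mutant $j$ alive at that time, with predicted time $T_j+o_\P(1)$.

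\smallskip\noindent\emph{Early arrival.} If no mutant survives, use Lemma \ref{pers}. If exactly one survives, use Lemma \ref{step} with $n=0$.

Suppose that both survive and $h=\pm\infty$. Let $j$ be the one with the smaller $T_j$, and $k$ the other. Then $T_k-T_j\to\infty$, and
$$N_k(u)e^{-R_{0j}(u-\hat\tau)}=Ke^{S_{k0}(T_j-T_k)}(1+o_\P(1))=o_\P(K),$$
so Lemma \ref{step} applies. In its case (b) we have $n\to\infty$ and $\pi\to S_{k0}/\beta_k$. By the law of large numbers, $\hat Y$ is equivalent to $Ke^{S_{k0}(T_j-T_k)}$. For $h=-\infty$ this is (S4). For $h=+\infty$ it equals $W_2e^{-S_{20}s}$, where $s=t_K-T_1\to-\infty$. Together with the case $W_2=0$, this agrees with (S2): if $S_{2,0*1}>0$, then $\pi_{01}(s)\to\max(S_{20},0)/\beta_2$, and $J_{01}(s)e^{S_{20}s}\to\beta_2/S_{20}$ when $S_{20}>0$.

Suppose that both survive and $h\in\R$. Then $X_2(u)=ze^{S_{20}(u-T_1)}(1+o_\P(1))$, with $z$ as in (S5). The law of $z$ has no atom, so almost surely $\gamma^z$ has a fate. Lemma \ref{tube}, applied to $\gamma^z$, and then Lemma \ref{pers} give (S5).

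\smallskip\noindent\emph{Other arrivals.} If the arrival is intermediate and $W_1>0$, Lemma \ref{step} with $n=1$ gives (S2).

In the remaining cases, put $A=\{0\}$ if $W_1=0$. Otherwise the arrival is very late; we put $A=0*1$ and first apply Lemma \ref{step} with $n=0$ to the process without the second mutant. By Lemma \ref{pers}, $X$ then stays within $o_\P(1)$ of $n^A$ until $t_K$, and whp only the types of $A$ are present just before $t_K$.

Apply Lemma \ref{rare} on $[t_K,t_K+L^{1/3}]$, and put $S=S_{2A}$. The mutant survives with probability $\max(S,0)/\beta_2+o(1)$. If it does, we reach a checkpoint with predicted time $t_K+(L-\log V)/S+o_\P(1)$, where $V$ is exponential with mean $\beta_2/S$. For $W_1=0$ this is (S1). For $W_1>0$ it agrees with (S2) and \eqref{next}, because when $S>0$
\begin{equation}\label{lateJ}
\pi_{01}(s)\to S/\beta_2,\qquad b_{01}J_{01}(s)e^{Ss}\to\beta_2/S\qquad(s\to+\infty).
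\end{equation}
If type $0$ has been excluded, it is extinct, in agreement with the fact that $y\to0$ in \eqref{bottle}.

\smallskip\noindent\emph{Later sweeps.} Lemma \ref{step} yields the stopping rule and \eqref{next}. At a checkpoint for $(A,k)$ with $A$ a pair, Lemmas \ref{tube}, \ref{fate} and \ref{pers} show that $X$ follows $\gamma^{A,k}$ and that the final state is the fate of this orbit.

At a checkpoint for $(\{j\},k)$, part (c) of Lemma \ref{step} allows us to apply that lemma again, with $i$ as third type. In its case (b), now $s\to-\infty$ and $S_{ij}<0$. Hence $J(s)\to J_{jk}(-\infty)<\infty$, $\pi(s)\to0$ and $n\pi(s)=\hat y/J(s)$. The Poisson approximation of the binomial law gives \eqref{bottle}.

There are at most five steps, so the couplings can be composed. On each interval between checkpoints, $X$ is within $o_\P(1)$ of the corresponding orbit. Consecutive sweep times are far apart, and in between both orbits are close to the same equilibrium. This proves the second assertion. It also proves the first one, except when there is a fifth sweep. That case is settled in the next proof.
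\end{proof}

\begin{proof}[Proof of Theorem \ref{rps}]
The $m$th sweep is $(i_m,j_m)$, with third type $k_m$. These triples run cyclically through $(0,1,2)$, $(1,2,0)$, $(2,0,1)$, so that $k_{m+1}=i_m$. Write $S_m^+=S_{k_mj_m}$ and $S_m^-=|S_{i_mj_m}|$, and let $a_m,b_m,R_m$ be the quantities attached to this sweep.

We continue the construction of checkpoints $u_m$ by the rule \eqref{defv}, and now write $\tau_m$ for their predicted times. Put $\Delta_m=\tau_{m+1}-\tau_m$, and
$$D_1=S_{21}d_K,\qquad Ke^{-D_m}=N_{k_m}(u_m)\,e^{-R_m(u_m-\tau_m)}\quad(m\ge2).$$
We shall prove the relations
\begin{equation}\label{rec}
S_m^+\Delta_m=D_m-\log b_m+\text{error},\qquad D_{m+1}=S_m^-\Delta_m-\log a_m+\text{error}.
\end{equation}

\smallskip\noindent\emph{The first four sweeps.} Since $S_{20}<0$, we have $\pi_{01}(-\infty)=0$. So $t_K-T_1$ is bounded below in probability on the event that the second sweep occurs. On that event, (S2) and \eqref{lateJ} give $S_{21}\Delta_1=D_1+O_\P(1)\ge L-O_\P(1)$.

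In \eqref{bottle} we have $\P(Y'>0)=1-e^{-y/J}$, and $\log(Y'/y)$ is tight on $\{Y'>0\}$. Hence, as long as the chain goes on, its first steps satisfy \eqref{rec} with tight errors. Up to such errors, $D_2$, $D_3$ and $D_4$ equal
$$|S_{01}|d_K,\qquad \frac{|S_{01}S_{12}|}{S_{02}}d_K,\qquad \rho S_{21}d_K .$$
The chain whp passes the $m$th sweep if $L-D_m\to+\infty$, and whp stops there if $L-D_m\to-\infty$. This gives (a). It also settles the case $\rho>1$, since $D_4\ge\rho L-O_\P(1)$.

Assume from now on that $\rho<1$ and that the fifth sweep occurs. Discarding an event of arbitrarily small probability, we may suppose that the errors in \eqref{rec} for $m\le4$ are bounded. Likewise we may suppose that $D_2,D_3,D_4$ are of order $L$ and at most $L+O(1)$.

\smallskip\noindent\emph{The following sweeps.} Fix $\rho'\in(\rho,1)$, a small $\kappa>0$ depending only on the parameters and on $\rho'$, and a large $D_*$. Put $\eta_m=e^{-\kappa D_m}$. Let $m\ge5$, and suppose that $D_m\ge D_*$ and that the previous steps have succeeded. We claim that, with conditional probability at least $1-c\eta_m$, the estimates of Lemma \ref{tube} hold on $[u_m,u_{m+1}]$ with $\eta=\eta_m$, and \eqref{rec} holds with errors at most $c\eta_m$.

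Three applications of \eqref{rec} give $D_m=\rho D_{m-3}+O(1)$, so $D_m\le\rho'L$. By \eqref{defv}, each checkpoint lies within $O(1)$ of the midpoint between two sweeps. Therefore $\tau_m-u_m$ is of order $D_m$, and $N_{j_m}(u_m)\ge K^{1/2}/c$.

Next use \eqref{relax} at the previous step. There $\eta$ was at least $1/L$ if $m=5$, and was $\eta_{m-1}$ otherwise. If $\kappa\le1/4$, we get
$$\|X(u_m)-n^{\{i_m\}}\|\le e^{-D_m/c},$$
with $c$ independent of $m$ and $\kappa$. Finally $x_{k_m}\le c\max(X_{k_m}(u_m),e^{-D_m/2})$ on $[u_m,u_{m+1}]$. So \eqref{hyp} holds with $\eta=\eta_m$ if $\kappa$ is small, and Lemma \ref{tube} applies.

We now apply Lemma \ref{mart} to the types $k_m$ and $i_m$. For $k_m$ we may take $\ell=ce^{D_m}/K\le cK^{\rho'-1}$. For $i_m$ we use \eqref{elli} with $v=D_m/(2S_m^+)+O(1)$. Since $S_m^-D_m/S_m^+=\rho D_{m-2}+O(1)\le L$, this gives $\ell\le cK^{-1/2}$. In both cases $\ell\le\eta_m^3$ for small $\kappa$. So both martingales stay within $\eta_m$ of one, with probability at least $1-c\eta_m$. Together with \eqref{close}, this shows that
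$$X_{k_m}(u_{m+1})=e^{-D_m+R_m(v)}(1+O(\eta_m)),\qquad X_{i_m}(u_{m+1})=\gamma^{i_mj_m}_{i_m}(v)(1+O(\eta_m)).$$
The limits which define $a_m$, $b_m$ and $R_{m+1}$ are attained exponentially fast, and both $v$ and $\tau_{m+1}-u_{m+1}$ are of order $D_m$. This yields \eqref{rec} and proves the claim.

\smallskip\noindent\emph{End of the cycles.} Let $m_*$ be the first $m\ge5$ with $D_m<D_*$. The relation $D_{m+3}=\rho D_m+O(1)$ shows that $D_m$ is of order $\rho^{m/3}L$ for $m\le m_*$. Hence
$$m_*=\frac{3\log L}{\log(1/\rho)}+O(1),\qquad\sum_{5\le m<m_*}\eta_m\le ce^{-\kappa D_*},$$
where the $O(1)$ depends on $D_*$. The probability that some step fails is thus arbitrarily small when $D_*$ is large.

Before $u_{m_*}$, some density is at most $ce^{-\kappa D_*}<\eps$ at all times. At time $u_{m_*}$, all densities are at least $e^{-cD_*}$. Moreover $\sum_lp_lf_l$ is positive at the four boundary equilibria. The average Lyapunov function criterion \cite[Sections 13.6 and 16.1]{HS} therefore shows that \eqref{LV} is permanent: the flow on $(0,\infty)^3$ has a compact global attractor.

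Take $\eps$ smaller than all coordinates on this attractor. By Lemma \ref{pers}, whp $\sigma=u_{m_*}+O(1)=\tau_{m_*}+O(1)$, and the three types coexist for a time exponential in $K$. This completes the proof of Theorem \ref{main}.

The coordinates of $\gamma^{ij}$ are monotone, since the planar competitive flow preserves the sign pattern $(-,+)$ of $(\dot\gamma_i,\dot\gamma_j)$. So $X_1$ makes one upcrossing in every three sweeps before $u_{m_*}$, and $\mathcal N=m_*/3+O(1)$.

To compute $\tau_{m_*}$, note that $p_{k_m}S_m^+-p_{i_m}S_m^-=1$. By \eqref{rec},
$$\Delta_m=p_{k_m}D_m-p_{k_{m+1}}D_{m+1}-(p_{i_m}\log a_m+p_{k_m}\log b_m)+\text{error}.$$
The errors have a bounded sum, and therefore
$$\tau_{m_*}=\tau_1+p_2D_1-\frac{m_*}3\sum_{m=1}^3(p_{i_m}\log a_m+p_{k_m}\log b_m)+O(1).$$

It remains to identify the last sum. With $\nu_l=n_l/\bar n_l$ and $g=1-\sum_l\nu_l$, we have
\begin{equation}\label{fg}
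f_l=r_lg+\sum_{l'}S_{ll'}\nu_{l'},\qquad\text{and so}\qquad\sum_lp_lf_l=1+\Big(\sum_lp_lr_l-1\Big)g .
\end{equation}
Along $\gamma^{ij}$, the function $p_i\log\gamma_i+p_j\log\gamma_j+p_kR_{ij}-s$ thus has derivative $(\sum_lp_lr_l-1)g$. It tends to $p_i\log\bar n_i$ at $-\infty$, and to $p_j\log\bar n_j+p_i\log a_{ij}+p_k\log b_{ij}$ at $+\infty$. Adding over the three orbits shows that the sum equals $-\Pi$. Since $\tau_1=L/S_{10}+O_\P(1)$, this proves (b).

For (c), note that $\sum_lp_lr_l-1=\bar n_0\sum_lp_lC_{l,0}>0$. By \eqref{fg}, along $\gamma^{ij}$,
$$\dot g=-(r_i\nu_i+r_j\nu_j)g-(S_{ij}+S_{ji})\nu_i\nu_j,\qquad g(-\infty)=0 .$$
Hence $g<0$ when $S_{ij}+S_{ji}>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a), $Y$ is equivalent to $W_2e^{S_{20}(T_1-t_K)}$, as we saw in the proof of Theorem \ref{main}; insert this in \eqref{next}. Part (b) is rule (S2). In (c), $t_K-T_1\to+\infty$, so \eqref{lateJ} gives $\tau_2=t_K+(L-\log V)/S+o_\P(1)$. Insert this in \eqref{bottle}, and use $\P(Y'>0)=1-e^{-y/J}$.
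\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Conditions (i) and (ii) fail only on zero sets of nonzero polynomials. Assume (i), and let $A=\{i,j\}$ be a resident pair with $S_{kA}>0$. Scale type $k$ by $\lambda$, write $\gamma^{(\lambda)}$ for the resulting orbit $\gamma^{A,k}$, and let $\Lambda$ be the set of $\lambda>0$ for which it converges to a saddle. By Lemma \ref{fate} and Fubini's theorem, it suffices to show that $\Lambda$ is discrete. We may suppose that $\Lambda\neq\emptyset$.

\smallskip\noindent\emph{The equilibria.} Write $C_A$ for the submatrix of $C$ indexed by $A$. If an interior equilibrium $n^*$ exists, then $n_k^*\det C=S_{kA}\det C_A>0$, so it is not a saddle. There is therefore an edge saddle $q$, say with support $\{j,k\}$.

We use the first identity in \eqref{fg}, which holds for all parameters. At $n^A$, $f_i=0$ gives $g<0$. Then $f_k(n^A)>0$ and $S_{kj}<0$ force $S_{ki}>0$, so $q$ is the only saddle. At $q$, $f_j=0$ gives $g>0$. Then $f_i(q)<0$ forces $S_{ik}<0$, so $\bar n_ke_k$ is a sink.

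On the segment from $\bar n_je_j$ to $n^A$, the function $f_k$ vanishes at some point $q'$, where $f_j=0$ and $f_i>0$. On the segment $[q',q]$ we have $f_j=f_k=0$, while $f_i$ changes sign. So $n^*$ does exist.

\smallskip\noindent\emph{Small $\lambda$.} The line $\{f_i=f_j=0\}$ is parametrised by $n_k$, and contains $n^A$ and $n^*$. Along it $f_k$ is affine, positive at $n^A$ and zero at $n^*$. Consider its segment from $n^A$ to a point slightly beyond $n^*$.

For $\lambda=0$, each point of this segment is a linearly stable equilibrium of the planar system with $n_k$ frozen. Surround the segment by a thin tube whose sections are sublevel sets of quadratic Lyapunov functions, depending smoothly on $n_k$. For small $\lambda$ the flow enters the tube through its lateral boundary. It also enters through the far end, where $f_k<0$.

The tube thus contains $\gamma^{(\lambda)}$. The only boundary equilibrium in it is $n^A$, to which $\gamma^{(\lambda)}$ cannot converge. By Lemma \ref{fate},
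\begin{equation}\label{slow}
\gamma^{(\lambda)}\text{ has fate }\cE\text{ for all small }\lambda .
\end{equation}

\smallskip\noindent\emph{Continuation.} Having a given fate is an open condition, because trapping neighbourhoods persist under perturbation. So $\Lambda$ is closed in $(0,\infty)$.

Let $\lambda_0\in\Lambda$, and choose $T$ such that $\gamma^{(\lambda_0)}(T)$ lies on the local stable manifold of $q$, close to $q$. Local invariant manifolds of hyperbolic equilibria depend analytically on $\lambda$. Hence there is an analytic function $\psi$ near $\lambda_0$ which vanishes exactly when $\gamma^{(\lambda)}(T)$ lies on the local stable manifold of $q$. Its zeros belong to $\Lambda$.

Let $\lambda$ be close to $\lambda_0$ with $\psi(\lambda)\neq0$. Then $\gamma^{(\lambda)}$ leaves the vicinity of $q$ along one of the two unstable branches of $q$. One branch leads to the sink $\bar n_ke_k$, and then $\lambda\notin\Lambda$. The other leads to $\bar n_je_j$. In that case the orbit next follows $\gamma^{ji}$ to the vicinity of $n^A$, and then comes back close to $\gamma^{(\lambda_0)}(0)$. After radial projection, a fixed short segment through this point is a transversal for all $\lambda$ near $\lambda_0$, and it is crossed twice. By Lemma \ref{trap}, again $\lambda\notin\Lambda$.

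So near each of its points, $\Lambda$ is the zero set of an analytic function. The set of accumulation points of $\Lambda$ in $(0,\infty)$ is therefore both open and closed. By \eqref{slow} it is not the whole half-line, so it is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{signs}]
Here $n^{\{0,1\}}=(90,10,0)/91$ and $S_{2,\{0,1\}}=26/91$. There is an edge saddle $(0,1,5)/7$ and an interior equilibrium $(62,30,26)/117$. If type $2$ is scaled by a small $\lambda$, the argument for \eqref{slow} shows that the fate is $\cE$.

Now scale type $1$. The set $\{n_0\le0.01,\ n_1\le0.12,\ n_2\ge0.75\}$ is positively invariant for every $\lambda$. Indeed $f_0<0$ on it, $f_1<0$ on its face $n_1=0.12$, and $f_2>0$ on its face $n_2=0.75$. In this set $n_0\to0$, and the only equilibrium is $(0,0,1)$.

For $\lambda=0$, the coordinate $n_1$ stays equal to $10/91$ and type $2$ excludes type $0$. The orbit then converges to $(0,10,71)/91$, which lies in the interior of the above set relative to $\R^3_+$. The strong unstable manifold of $n^{\{0,1\}}$ depends continuously on $\lambda\ge0$, so the orbit enters this set for small $\lambda$. By Lemma \ref{fate}, its fate is $\{2\}$. The last assertion holds because having a given fate is an open condition.
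\end{proof}

\appendix
\section{Technical results}\label{tech}

\begin{lem}\label{mart}
Let $\theta\in[u,u+L^2]$ be a stopping time before which $\|X\|$ is bounded by a constant. Let $l$ be a type to which no individual is added during $(u,\theta]$. Put
$$\xi_l(t)=X_l(t)-X_l(u)-\int_u^tX_lf_l(X)\,ds,\qquad M_l(t)=\frac{N_l(t)}{N_l(u)}\exp\Big(-\int_u^tf_l(X)\,ds\Big),$$
the latter when $N_l(u)>0$. With suprema taken over $[u,\theta]$,
$$\P(\sup|\xi_l|>K^{-2/5})\le cL^2K^{-1/5},\qquad\P(\sup M_l>y)\le1/y .$$
If $\int_u^\theta\exp(-\int_u^tf_l(X)ds)\,dt\le\ell N_l(u)$, then $\P(\sup|M_l-1|>y)\le c\ell/y^2$ for $y\le1$.
\end{lem}

For the second mutant, we use this lemma with $u$ replaced by its arrival time.

\begin{proof}
Both stopped processes are martingales, and $M_l$ is nonnegative. Their predictable quadratic variations grow at rates at most $c/K$ and $cM_l(t)\exp(-\int_u^tf_l(X))/N_l(u)$. Apply Doob's inequalities. For the last bound, first stop $M_l$ when $|M_l-1|$ exceeds $y$.
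\end{proof}

\begin{lem}\label{damp}
Let $H_0$ be a matrix whose eigenvalues have negative real parts, and suppose that $H(t)$ stays in a small enough neighbourhood of $H_0$. If $w(t)=w(u)+\int_u^t(Hw+\phi)\,ds+\xi(t)$ with $\xi(u)=0$, then
$$\|w(t)\|\le c\Big(e^{-(t-u)/c}\|w(u)\|+\int_u^te^{-(t-s)/c}\|\phi(s)\|\,ds+\sup_{[u,t]}\|\xi\|\Big).$$
\end{lem}

\begin{proof}
A quadratic Lyapunov function for $H_0$ shows that the propagator of $H$ decays exponentially. Apply the variation of constants formula to $w-\xi$.
\end{proof}

\begin{lem}\label{pers}
Suppose that only types of $B\subset\cE$ are present and that no individual is added. Let $\mathcal A$ be an attractor of \eqref{LV} restricted to $\R_+^B$, and let $U$ be a neighbourhood of $\mathcal A$. If $X(0)$ stays in a compact subset of the basin of $\mathcal A$, there are $T,V>0$ such that whp $X(t)\in U$ for all $t\in[T,e^{VK}]$.

If $\mathcal A=\{n^A\}$ and $S_{kA}<0$ for all $k\in B\setminus A$, then whp these types are extinct by time $cL$. If moreover $X(0)\to n^A$, then $X$ stays within $o_\P(1)$ of $n^A$ during any time $e^{o(K)}$.
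\end{lem}

\begin{proof}
On a bounded time interval, the probability that $X$ deviates from the solution of \eqref{LV} by a fixed amount is at most $ce^{-K/c}$, uniformly for initial states in a compact set \cite[Section 4]{DN}.

Choose a compact neighbourhood $U'$ of $\mathcal A$, contained in the basin, whose forward orbit stays in a compact subset of the interior of $U$. Choose $T$ such that the time $T$ map sends both $U'$ and the set of initial states into the interior of $U'$. A union bound over $e^{VK}$ intervals of length $T$, with $V$ small, gives the first assertion.

If $U$ is small, then $f_k\le S_{kA}/2$ on $U$ for $k\in B\setminus A$. A first moment bound then gives extinction by time $cL$. The last assertion follows by letting $U$ shrink to $n^A$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BEM} V. Bansaye, X. Erny and S. M\'el\'eard. Sharp approximation and hitting times for stochastic invasion processes. arXiv:2212.14320.
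\bibitem{BHKK} A. D. Barbour, K. Hamza, H. Kaspi and F. C. Klebaner. Escape from the boundary in Markov population processes. \emph{Adv. Appl. Probab.} 47, 2015.
\bibitem{BMST} S. Billiard, C. Mian, C. Smadi and A. T\'obi\'as. Mutant invasion in stochastic individual-based models with cyclic resident dynamics. arXiv:2610.40466.
\bibitem{BS} S. Billiard and C. Smadi. The interplay of two mutations in a population of varying size: a stochastic eco-evolutionary model for clonal interference. arXiv:1505.04550; \emph{Stochastic Process. Appl.} 127, 2017. Numbering refers to the arXiv text.
\bibitem{BS2} S. Billiard and C. Smadi. Stochastic dynamics of three competing clones: conditions and times for invasion, coexistence and fixation. arXiv:1607.04656; \emph{Am. Nat.} 195, 2020.
\bibitem{Ch} N. Champagnat. A microscopic interpretation for adaptive dynamics trait substitution sequence models. \emph{Stochastic Process. Appl.} 116, 2006.
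\bibitem{CMT} N. Champagnat, S. M\'el\'eard and V. C. Tran. Stochastic analysis of emergence of evolutionary cyclic behavior in population dynamics with transfer. \emph{Ann. Appl. Probab.} 31, 2021.
\bibitem{Co} C. Conley. \emph{Isolated Invariant Sets and the Morse Index}. American Mathematical Society, 1978.
\bibitem{CKS} L. Coquille, A. Kraut and C. Smadi. Stochastic individual-based models with power law mutation rate on a general finite trait space. arXiv:2003.03452; \emph{Electron. J. Probab.} 26, 2021.
\bibitem{CCF} M. Costa, P. Czuppon and R. Forien. Eco-evolutionary cycles in a matching type predator-prey interaction. arXiv:2609.04834.
\bibitem{DN} R. W. R. Darling and J. R. Norris. Differential equation approximations for Markov chains. \emph{Probab. Surv.} 5, 2008.
\bibitem{GL} P. J. Gerrish and R. E. Lenski. The fate of competing beneficial mutations in an asexual population. \emph{Genetica} 102/103, 1998.
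\bibitem{HG} F. Hermann, A. Gonz\'alez Casanova, R. Soares dos Santos, A. T\'obi\'as and A. Wakolbinger. From clonal interference to Poissonian interacting trajectories. Preprint, 2024.
\bibitem{Hi} M. W. Hirsch. Systems of differential equations which are competitive or cooperative: III. Competing species. \emph{Nonlinearity} 1, 1988.
\bibitem{HS} J. Hofbauer and K. Sigmund. \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press, 1998.
\bibitem{Ke} D. G. Kendall. On the generalized ``birth-and-death'' process. \emph{Ann. Math. Statist.} 19, 1948.
\bibitem{Mu} H. J. Muller. Some genetic aspects of sex. \emph{Am. Nat.} 66, 1932.
\bibitem{PBDE} T. L. Parsons, B. M. Bolker, J. Dushoff and D. J. D. Earn. The probability of epidemic burnout in the stochastic SIR model with vital dynamics. \emph{Proc. Natl. Acad. Sci. USA} 121, 2024.
\bibitem{UH} H. Uecker and J. Hermisson. On the fixation process of a beneficial mutation in a variable environment. \emph{Genetics} 188, 2011.
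\bibitem{Ze} M. L. Zeeman. Hopf bifurcations in competitive three-dimensional Lotka--Volterra systems. \emph{Dynam. Stability Systems} 8, 1993.
\end{thebibliography}

\end{document}
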